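\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{Kn\"orrer type equivalences and Krull dimension via Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem*{pQuestion}{Question}
\theoremstyle{plain}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem*{pTheorem}{Theorem}
\newtheorem*{pCorollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\Perf}{Perf}
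\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\begin{abstract}
We show that a normal Cohen--Macaulay isolated singularity is rational whenever its dg singularity category is that of a possibly noncommutative Noether algebra of smaller Krull dimension. More generally, Hodge theory bounds the possible drop in dimension for every normal isolated singularity. For hypersurfaces the bound is given by the minimal exponent. It shows that Kn\"orrer's periodicity is optimal for all non-rational hypersurfaces, even among noncommutative algebras.

We also construct equivalences which attain the bound and do not come from Kn\"orrer's theorem. In particular, the cone over a smooth intersection of two quadrics, of any dimension, is singular equivalent to an algebra of dimension at most two.
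\end{abstract}
\maketitle

\section{Introduction}
\noindent
Following Buchweitz \cite{Buc} and Orlov \cite{O1}, the failure of a Noetherian ring $\Lambda$ to be regular is recorded by its singularity category
\[
D_{sg}(\Lambda):=D^b(\Lambda\text{-mod})/\Perf(\Lambda).
\]
We work over $\C$ and regard $D_{sg}(\Lambda)$ as an idempotent completed dg category. Two algebras are called \emph{singular equivalent} if these dg categories are quasi-equivalent.

Singular equivalences need not preserve Krull dimension. The basic example is Kn\"orrer's periodicity \cite{Kn}, which relates the hypersurfaces defined by $f$ and by $f+uv$. Kalck and Karmazyn \cite{KK} found that the dimension can also drop for other singularities: every cyclic quotient surface singularity is singular equivalent to a finite dimensional algebra, which is usually noncommutative. Further examples are due to Kalck \cite{Ka1} and to Kalck and Pavic \cite{KP}. In the other direction, Kalck, Klapproth and Pavic \cite{KKP} showed that many odd dimensional hypersurfaces are not singular equivalent to any finite dimensional Gorenstein algebra.

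In higher dimensions, finite dimensional algebras are only the bottom of a scale. A \emph{Noether algebra} is a $\C$-algebra $\Lambda$ which is a finitely generated module over a central Noetherian subalgebra $P$. Its Krull dimension is $\dim\Lambda:=\dim P$. Define the \emph{Kn\"orrer dimension} of a singularity $R$ by
\[
\kappa(R):=\min\{\dim\Lambda \mid \Lambda \text{ is a Noether algebra singular equivalent to } R\}.
\]

\begin{pQuestion}
For which singularities is $\kappa(R)<\dim R$? How large can the difference be?
\end{pQuestion}

We give a lower bound for $\kappa(R)$ which is valid for all normal isolated singularities, and we construct equivalences showing that it is sharp. This determines $\kappa(R)$ for every non-rational Cohen--Macaulay singularity in this class, and for several infinite families of rational ones.

\subsection*{Main results and strategy of proof}
Let $R$ be the complete local ring of a normal complex variety at an isolated singular point, of dimension $d\ge2$. Let $L$ be its link. Let $Y$ be a resolution whose reduced exceptional divisor $E$ has simple normal crossings.

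\begin{pTheorem}[Theorem \ref{main}]
Suppose that $R$ is singular equivalent to a Noether algebra of Krull dimension at most $e$, where $e\ge1$. Then
\[
H^q(Y,\Omega^p_Y(\log E))=0 \quad\text{and}\quad \gr_F^pH^{p+q}(L,\C)=0 \qquad\text{whenever } q-p\ge e.
\]
\end{pTheorem}

The algebra is not assumed to be Gorenstein, semiprime, local or of finite type. The case $p=0$ says that a drop in dimension forces rationality. For complete intersections, larger drops force the higher rationality conditions of Friedman and Laza \cite{FL1}.

\begin{pCorollary}[Corollaries \ref{rational} and \ref{lci}]\
\begin{enumerate}
\item If $R$ is Cohen--Macaulay and not rational, then $\kappa(R)=d$.
\item If $R$ is a complete intersection and $d-\max\{\kappa(R),1\}\ge 2m+1$ with $m\geq 0$, then $R$ is $m$-rational.
\item If $R$ is a hypersurface with minimal exponent $\tilde\alpha$, then
\[
\max\{\kappa(R),1\}\ \ge\ d+2-2\lceil\tilde\alpha\rceil .
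\]
\end{enumerate}
\end{pCorollary}

Passing from $f$ to $f+uv$ raises $d$ by two and $\tilde\alpha$ by one, so the bound in (3) is invariant under Kn\"orrer's periodicity. If $f$ is not rational, it follows that $f+u_1v_1+\dots+u_rv_r$ is not singular equivalent to any Noether algebra of dimension smaller than that of $\{f=0\}$.

The proof uses two localising invariants of dg categories. Bass's groups $NK_i$ see the Du Bois invariants of $R$. They miss the Hodge structure of the link, which is responsible for the non-rationality of cones over Calabi--Yau varieties, for example. To see the link we use a weight complex $\Theta$, built from $K$-theory with coefficients in smooth projective varieties. For a commutative ring of dimension $e$, both invariants vanish in a range determined by $e$. The key step is to transfer this vanishing to all Noether algebras, by a finite flat base change followed by a chain of conductor squares (Proposition \ref{reduction}).

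\subsection*{Equivalences attaining the bound}
The next result shows that the dimension can drop by an arbitrarily large amount in situations where Kn\"orrer's theorem gives nothing. In each case the algebra is explicit.

\begin{pTheorem}[Theorems \ref{twoquadrics} and \ref{hypersurfaces}]\
\begin{enumerate}
\item Let $R$ be the cone over a smooth intersection of two quadrics in $\PP^{n-1}$, where $n\ge4$. Then $\kappa(R)=2$ if $n$ is even, and $\kappa(R)\le1$ if $n$ is odd.
\item The cone over a smooth cubic fourfold containing a plane has $\kappa(R)=3$.
\item Let $c\ge m\ge3$ with $m$ odd, and let $N\ge 2c$. The hypersurface
\[
x_1y_1^2+\dots+x_my_m^2+x_1^N+\dots+x_c^N=0
\]
has dimension $c+m-1$, multiplicity three, and $\kappa(R)=c$.
\end{enumerate}
\end{pTheorem}

\subsection*{Further remarks and related work}
We do not prove a general converse. In particular, we do not know whether every log terminal singularity satisfies $\kappa(R)<d$. Our invariants do not distinguish $\kappa=0$ from $\kappa=1$, and they require an equivalence of dg categories rather than of triangulated categories.

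The use of $K$-theory to obstruct singular equivalences goes back to \cite[Section 5]{KK}, where $K_0$ is used. It was developed by Pavic and Shinder \cite{PS} and by Kalck, Pavic and Shinder \cite{KPS}. The relation between $NK$-groups and Du Bois invariants is due to Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW}; see Burke, Popa and Shen \cite{BPS} for the connection with higher singularities. In the commutative case we rely on the proof of Weibel's conjecture by Kerz, Strunk and Tamme \cite{KST}. Stapleton \cite{Sta} proved a version with smooth and proper coefficients, such as Azumaya algebras. The invariant $\Theta$ adapts the weight complexes of Gillet and Soul\'e \cite{GS}. Related invariants of dg categories appear in \cite{BRTV} and in recent work of Konovalov \cite{Kon}.

The constructions in Section \ref{constructions} combine theorems of Orlov \cite{O2} and Kuznetsov \cite{Kuz} with tilting theory. The duality between the two projectivisations of a matrix which we use there was studied by Jiang and Leung \cite{JL}.

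\subsection*{Structure of paper}
Section 2 describes singularity categories in terms of complexes with finite length cohomology. Section 3 introduces the two invariants and proves the vanishing results for Noether algebras. The lower bound is proved in Section 4. Section 5 constructs the equivalences which attain it.

\subsection*{Notational preliminaries}
Dg categories are $\C$-linear and are considered up to Morita equivalence. A \emph{localising invariant} is a functor sending exact sequences of dg categories to fibre sequences. We write $K$ for nonconnective $K$-theory and $KH$ for homotopy $K$-theory. For a commutative Noetherian $\C$-algebra $P$, a \emph{finite $P$-algebra} is a possibly noncommutative $P$-algebra $\Lambda$ which is finitely generated as a module, and $\dim\Lambda=\dim(P/\ann\Lambda)$. A Noetherian ring is \emph{regular} if each finitely generated module has finite projective dimension.

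We write $R=\widehat{\cO}_{X,x}$, where $X$ is a normal affine variety whose only singular point is $x$. The resolution $\pi\colon Y\to X$ is projective and is an isomorphism away from $x$.

\section{Singularity categories with supports}

In this section we show that an algebra which is singular equivalent to $R$ has only finitely many singular points. We then compute the $K$-theory of the modules supported at these points.

Let $\Lambda$ be a finite $P$-algebra and let $J\subset P$ be an ideal. Denote by $D^b_J(\Lambda)$ and $\Perf_J(\Lambda)$ the subcategories of complexes whose cohomology is killed by a power of $J$. They do not change under $J$-adic completion. If $J=J'+(f)$, there is the usual exact sequence
\begin{equation}\label{loc}
\Perf_J(\Lambda)\to\Perf_{J'}(\Lambda)\to\Perf_{J'}(\Lambda_f).
\end{equation}
The first lemma follows an argument of Orlov \cite{O3}.

\begin{Lemma}\label{support}
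Suppose that each $f\in J$ acts nilpotently on each object of $D_{sg}(\Lambda)$. Then $\Lambda_f$ is regular for all $f\in J$, and there is an exact sequence
\begin{equation}\label{exact}
\Perf_J(\Lambda)\to D^b_J(\Lambda)\to D_{sg}(\Lambda).
\end{equation}
\end{Lemma}
\begin{proof}
Every finitely generated $\Lambda_f$-module is the localisation of a finitely generated $\Lambda$-module. So $f$ acts both invertibly and nilpotently on its image in $D_{sg}(\Lambda_f)$, and this image is zero.

Let $K_n$ be the Koszul complex on the $n$-th powers of a set of generators of $J$. For $Q$ perfect and $T\in D^b_J(\Lambda)$ we have $\varinjlim\Hom(Q\otimes_PK_n,T)=\Hom(Q,T)$. Hence every morphism $Q\to T$ factors through $\Perf_J(\Lambda)$, and so $D^b_J(\Lambda)/\Perf_J(\Lambda)\to D_{sg}(\Lambda)$ is fully faithful. If $f^n$ acts as zero on an object, then this object is a summand of the cone of $f^n$. Applying this to the generators of $J$ in turn shows that the functor is essentially surjective up to summands.
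\end{proof}

The $d$-th syzygy of a finitely generated module over $R$ or $\cO(X)$ is locally free away from $x$. Its stable endomorphism ring therefore has finite length, and Lemma \ref{support} applies with $J$ the ideal of $x$. Thus $D_{sg}(R)\cong D_{sg}(\cO(X))$, and this category is generated by the residue field.

\begin{Lemma}\label{finite}
Let $\Lambda$ be a finite $P$-algebra which is singular equivalent to $R$. Then the hypothesis of Lemma \ref{support} holds for an ideal $J\subset P$ with $\dim_\C P/J<\infty$.
\end{Lemma}
\begin{proof}
Let $G\in D_{sg}(\Lambda)$ correspond to the residue field $\C$ of $R$. The singularity category is the stabilisation of the stable module category \cite{Bel}, so
\[
\End(G)\cong\varinjlim_n\ \underline{\End}_R(\Omega^n\C).
\]
The algebras on the right are finite dimensional for $n\ge d$. Hence every element of $\End(G)$ is algebraic over $\C$.

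Let $J$ be the kernel of $P\to\End(G)$. Then $P/J$ is Noetherian and integral over $\C$, and is therefore finite dimensional. For $f\in J$, the objects on which $f$ acts nilpotently form a thick subcategory, and it contains the generator $G$.
\end{proof}

\begin{Lemma}\label{devissage}
Suppose that $\dim_\C P/J<\infty$, and let $S_1,\dots,S_n$ be the simple $\Lambda/J\Lambda$-modules. For every smooth quasi-projective variety $Z$, the $S_i$ induce an equivalence
\[
K(Z)^{\oplus n}\simeq K\big(D^b_J(\Lambda)\otimes\Perf Z\big).
\]
\end{Lemma}
\begin{proof}
Let $\mathcal A$ be the category of coherent $\Lambda\otimes\cO_Z$-modules killed by a power of $J$. By the Artin--Rees lemma and the K\"unneth formula, $D^b_J(\Lambda)\otimes\Perf Z\to D^b(\mathcal A)$ is fully faithful. Each object of $\mathcal A$ has a finite filtration with quotients $S_i\otimes\mathcal F$, where $\mathcal F$ is coherent, hence perfect, on $Z$. So the functor is a Morita equivalence. The claim now follows from Quillen's d\'evissage and the vanishing of negative $K$-theory for Noetherian abelian categories \cite{Sch}.
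\end{proof}

\section{Vanishing results for Noether algebras}

This section bounds two localising invariants of a Noether algebra in terms of its Krull dimension. The same argument reduces both bounds to the commutative case.

\subsection{Reduction to commutative algebras}
A \emph{Milnor square} consists of a homomorphism $\Lambda\to\Gamma$ and a two-sided ideal $I\subset\Lambda$ which is mapped isomorphically onto a two-sided ideal of $\Gamma$.

\begin{Proposition}\label{reduction}
Let $(F_i)_{i\le0}$ be functors from finite $P$-algebras to abelian groups with the following properties.
\begin{enumerate}
\item $F_i$ preserves finite products, and $F_i(M_n(\Lambda))\cong F_i(\Lambda)$.
\item $F_i(\Lambda)\cong F_i(\Lambda/N)$ for every nilpotent ideal $N$.
\item For every Milnor square and every $i\le-1$ there is an exact sequence
\[
F_{i+1}(\Gamma/I)\to F_i(\Lambda)\to F_i(\Gamma)\oplus F_i(\Lambda/I)\to F_i(\Gamma/I).
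\]
\item $F_i(\Lambda)\to F_i(\Lambda\otimes_PP')$ is injective for every nonzero commutative $P$-algebra $P'$ which is free of finite rank.
\item $F_i(C)=0$ if $C$ is commutative and $i\le-\dim C$.
\end{enumerate}
Then $F_i(\Lambda)=0$ for every finite $P$-algebra $\Lambda$ and every $i\le-\dim\Lambda$.
\end{Proposition}
\begin{proof}
We use induction on $e=\dim\Lambda$. Fix $i\le-e$ and put $\bar P=P/\ann\Lambda$. Let $\mathfrak p_1,\dots,\mathfrak p_s$ be the minimal primes of $\bar P$, and let $\Sigma$ be the complement of their union. For a finite $\bar P$-algebra $\Gamma$, we call the Artinian ring $\Sigma^{-1}\Gamma$ its \emph{generic fibre}.

\emph{Step 1: $F_i(\Gamma)$ depends only on the generic fibre.}
For $e=0$ we have $\Gamma=\Sigma^{-1}\Gamma$, so assume $e\ge1$. Let $\Gamma_1\to\Gamma_2$ be a homomorphism of finite $\bar P$-algebras which is an isomorphism on generic fibres. Choose $f\in\Sigma$ killing its kernel and cokernel. After replacing $f$ by a power, we may assume that $f$ kills all $f$-power torsion in $\Gamma_1$. Then $f\Gamma_1$ embeds in $\Gamma_2$, and its image contains the ideal $f^2\Gamma_2$. The preimage $I\subset f\Gamma_1$ of this ideal defines a Milnor square.

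The algebras $\Gamma_1/I$ and $\Gamma_2/I$ are killed by $f^2$, so they have dimension at most $e-1$. By induction, $F_i$ and $F_{i+1}$ vanish on them. Now (3) gives $F_i(\Gamma_1)\cong F_i(\Gamma_2)$. Two algebras with isomorphic generic fibres are connected by a zigzag of such homomorphisms, through their images in the generic fibre and the intersection of these images.

\emph{Step 2: $F_i(\Gamma)$ depends only on the generic fibre modulo its radical.}
By Step 1 we may assume that $\Gamma\subset\Sigma^{-1}\Gamma$. Now apply (2) to the nilpotent ideal $\Gamma\cap\rad(\Sigma^{-1}\Gamma)$, and use Step 1 again.

\emph{Step 3: splitting the generic fibre.}
The ring $\Sigma^{-1}\Lambda/\rad$ is a product of semisimple algebras $A_a$ over the residue fields $k(\mathfrak p_a)$. Choose a finite field extension of $k(\mathfrak p_a)$ which splits $A_a$. It has a primitive element whose monic minimal polynomial has coefficients in $\bar P/\mathfrak p_a$. Lift this polynomial to a monic polynomial $h_a$ over $P$, and put
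\[
P'=P[T_1,\dots,T_s]/\big(h_1(T_1),\dots,h_s(T_s)\big).
\]
Modulo its radical, the generic fibre of $\Lambda\otimes_PP'$ is then a product $\prod_jM_{n_j}(L_j)$ of matrix algebras over fields. Choose finite $\bar P$-subalgebras $C_j\subset L_j$ with $\Sigma^{-1}C_j=L_j$. By (4), Step 2, (1) and (5),
\[
F_i(\Lambda)\hookrightarrow F_i(\Lambda\otimes_PP')\cong F_i\Big(\prod_jM_{n_j}(C_j)\Big)\cong\prod_jF_i(C_j)=0.\qedhere
\]
\end{proof}

\subsection{Bass's groups}
For a dg category $\cC$, let $NK(\cC)$ be the cofibre of $K(\cC)\to K(\cC\otimes\C[t])$, tensored with $\Q$. This is a localising invariant, and it vanishes on regular Noetherian rings.

\begin{Proposition}\label{NKbound}
If $\Lambda$ is a Noether algebra, then $NK_i(\Lambda)=0$ for $i\le-\dim\Lambda$.
\end{Proposition}
\begin{proof}
We apply Proposition \ref{reduction} to $F_i=NK_i$. Properties (1)--(3) are classical in degrees $i\le0$, see \cite[Chapter III, \S4]{W2}. For (4), extension followed by restriction of scalars is multiplication by the rank of $P'$. Property (5) is the $K$-regularity statement in Weibel's conjecture, which holds for all Noetherian schemes of finite dimension by \cite[Theorem B]{KST}.
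\end{proof}

\subsection{A weight complex}
Let $\cK$ be the full subcategory of the $\infty$-category of $\C$-linear localising motives spanned by the motives of the categories $\Perf Z$, where $Z$ is smooth and projective. It is additive. Its mapping spectra are the connective spectra $K(Z\times Z')$, see \cite{CT}. A dg category $\cC$ defines an additive presheaf of spectra on $\cK$,
\[
h(\cC)\colon Z\mapsto KH(\cC\otimes\Perf Z).
\]
The functor $h$ is a localising invariant, and $h(\Perf Z)$ is the presheaf represented by $Z$.

For each $j$, Hochschild homology
\[
HH_j(Z)\cong\bigoplus_{p-q=j}H^q(Z,\Omega_Z^p)
\]
is an additive functor from $\cK$ to vector spaces, which we regard as complexes in degree zero. By the universal property of additive presheaves, it extends uniquely to a colimit preserving functor from additive presheaves of spectra on $\cK$ to $D(\C)$.

\begin{Definition}
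Let $\Theta_j(\cC)\in D(\C)$ be the value of this extension on $h(\cC)$, and put $\Theta(\cC):=\bigoplus_j\Theta_j(\cC)[j]$. We write $\pi_i\Theta(\cC)$ for its homology groups.
\end{Definition}

Thus $\Theta$ is a localising invariant, and $\pi_i\Theta(\Perf Z)=HH_i(Z)$ for $Z$ smooth and projective. Moreover, $\Theta_j$ inherits every finite limit or colimit relation which holds for $KH(-\otimes\Perf Z)$ for all such $Z$. We need two such relations.

\begin{enumerate}
\item[(D1)] On Noetherian $\C$-schemes of finite dimension, with or without supports, $\Theta_j$ satisfies descent for abstract blow-ups. This includes finite closed covers and nilpotent thickenings. It follows from cdh descent for $KH$ \cite{Cis}.
\item[(D2)] The functor $\Lambda\mapsto\Theta_j(\Perf_J\Lambda)$ is invariant under nilpotent quotients, and sends Milnor squares to cartesian squares.
\end{enumerate}
To see (D2), use \eqref{loc} and a finite affine cover of $Z$ to write $KH(\Perf_J(\Lambda)\otimes\Perf Z)$ as a finite limit of spectra $KH(\Lambda_f\otimes\cO(U))$. The functor $\Lambda\mapsto\Lambda_f\otimes\cO(U)$ preserves nilpotent quotients and Milnor squares, and $KH$ has both properties for all associative rings \cite{W1}.

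\begin{Lemma}\label{regular}
Let $W$ be a regular separated Noetherian $\C$-scheme, and let $T\subset W$ be a reduced closed subscheme which is projective over $\C$.
\begin{enumerate}
\item $\Theta_j(\Perf_TW)$ has homology in nonnegative degrees only, and is zero for $|j|>\dim T$.
\item $\pi_0\Theta_j(\Perf_TW)$ is spanned by the images of the spaces $HH_j(Z')$ under pushforward along morphisms $Z'\to T$, where $Z'$ is connected, smooth and projective.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose a projective resolution $\tilde T\to T$. It is an isomorphism away from a nowhere dense closed subset $T_0$ with nowhere dense preimage $\tilde T_0$. Pushforward gives a square
\[
\begin{array}{ccc}
\Perf_{\tilde T_0}\tilde T&\longrightarrow&\Perf\tilde T\\
\downarrow&&\downarrow\\
\Perf_{T_0}W&\longrightarrow&\Perf_TW.
\end{array}
\]
Apply $KH(-\otimes\Perf Z)$. Since $W\times Z$ and $\tilde T\times Z$ are regular, Quillen's localisation and d\'evissage theorems identify both horizontal cofibres with the $G$-theory of $(T\setminus T_0)\times Z$. So $\Theta_j$ sends the square to a pushout. Both claims follow by induction on $\dim T$.
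\end{proof}

\begin{Proposition}\label{Thetabound}
Let $\Lambda$ be a finite $P$-algebra and suppose that $\dim_\C P/J<\infty$. Then $\pi_i\Theta(\Perf_J\Lambda)=0$ for $i<-\dim\Lambda$.
\end{Proposition}
\begin{proof}
Completion at $J$ does not increase the dimension, so we may assume that $P$ is a finite product of complete local rings. Put $F_i(\Gamma)=\pi_{i-1}\Theta(\Perf_J\Gamma)$. Property (1) of Proposition \ref{reduction} is clear, properties (2) and (3) follow from (D2), and (4) follows by restriction of scalars as before.

For (5) we prove a more general claim. Let $V$ be a projective $P$-scheme of dimension $n$, and let $V_J$ be its reduced fibre over $\Spec P/J$. We claim that $\pi_i\Theta(\Perf_{V_J}V)=0$ for $i<-n$. For regular $V$ this follows from Lemma \ref{regular}(1).

In general we use induction on $n$, and by (D1) we may assume that $V$ is reduced. Hironaka's theorem gives a projective resolution $W\to V$. It is an isomorphism away from a closed subscheme $S$ such that $S$ and its preimage $S'$ have dimension less than $n$. Omitting the supports from the notation, (D1) gives an exact sequence
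\[
\pi_{i+1}\Theta(S')\to\pi_i\Theta(V)\to\pi_i\Theta(W)\oplus\pi_i\Theta(S).
\]
The outer terms vanish for $i<-n$, which proves the claim.
\end{proof}

\section{Obstructions to lowering the Krull dimension}

We now transport the bounds of Section 3 along a singular equivalence and interpret them in terms of the resolution $Y$.

\subsection{Hodge theory of the link}
Let $E^{(s)}$ be the disjoint union of the $(s+1)$-fold intersections of components of $E$. We recall the following facts from \cite{St1} and \cite[Chapters 5 and 6]{PSt}.
\begin{enumerate}
\item[(H1)] The $(p,q)$-component of $\gr^W_{p+q}H^{p+q+s}(E)$ is the $s$-th cohomology group of the \v Cech complex $H^{p,q}(E^{(\bullet)})$.
\item[(H2)] For $n\le d-1$ there is an exact sequence of mixed Hodge structures
\[
H^n_E(Y)\to H^n(E)\to H^n(L)\to0 .
\]
In particular, $H^n(L)$ has weights at most $n$ in this range.
\item[(H3)] $H^n(L)\cong H^{2d-1-n}(L)^*(-d)$ for all $n$.
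\item[(H4)] $\gr_F^pH^{p+q}(L,\C)\cong H^q(E,\Omega^p_Y(\log E)\otimes\cO_E)$.
\end{enumerate}

\subsection{The lower bound}
The following is the main result of the paper.

\begin{Theorem}\label{main}
Let $e\ge1$, and suppose that $R$ is singular equivalent to a Noether algebra $\Lambda$ with $\dim\Lambda\le e$. Then for all $p,q$ with $q-p\ge e$:
\begin{itemize}
\item[(a)] $H^q(Y,\Omega_Y^p(\log E)(-E))=0$;
\item[(b)] $\gr_F^pH^{p+q}(L,\C)=0$;
\item[(c)] $H^q(Y,\Omega_Y^p(\log E))=0$.
\end{itemize}
\end{Theorem}
\begin{proof}
Choose $J$ as in Lemma \ref{finite}, and put $\mathcal T=D_{sg}(\Lambda)\cong D_{sg}(\cO(X))$. The exact sequence \eqref{exact} is available both for $\Lambda$ and for $\cO(X)$.

(a) By Lemma \ref{devissage} we have $NK(D^b_J\Lambda)=0$. The rings $\Lambda_f$ with $f\in J$ are regular, so repeated use of \eqref{loc} gives $NK(\Perf_J\Lambda)\simeq NK(\Lambda)$. The same holds for $\cO(X)$. Hence
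\[
NK_i(X)\cong NK_{i+1}(\mathcal T)\cong NK_i(\Lambda),
\]
and this group is zero for $i\le-e$ by Proposition \ref{NKbound}. For $i<0$, \cite[Theorem 0.1]{CHWW} gives
\[
NK_i(X)\cong t\Q[t]\otimes\bigoplus_{p\ge0}H^{p-i}_{\cdh}(X,\Omega^p_{/\Q}).
\]
Therefore $H^q_{\cdh}(X,\Omega^p_{/\Q})=0$ for $q-p\ge e$.

We claim that the same vanishing holds for $\Omega^p_{/\C}$. If not, choose a counterexample $(p,q)$ with $q-p$ maximal. On smooth varieties, and hence as a cdh sheaf, $\Omega^p_{/\Q}$ has a filtration with quotients $\Omega^j_{\C/\Q}\otimes\Omega^{p-j}_{/\C}$. By maximality, $H^{q+1}_{\cdh}(X,\Omega^{p-j}_{/\C})=0$ for all $j\ge1$. So $H^q_{\cdh}(X,\Omega^p_{/\Q})$ surjects onto $H^q_{\cdh}(X,\Omega^p_{/\C})$, which is a contradiction.

Finally, the \v Cech complex $\Omega^p_{E^{(\bullet)}}$ resolves $\Omega^p_Y/\Omega^p_Y(\log E)(-E)$. Descent for $\pi$ and for the cover of $E$ by its components therefore gives
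\[
H^q_{\cdh}(X,\Omega^p_{/\C})\cong H^q(Y,\Omega^p_Y(\log E)(-E))\qquad\text{for }q\ge1.
\]
This proves (a).

(b) By Lemma \ref{devissage}, the complex $\Theta(D^b_J\Lambda)$ has homology in degree zero only. The same holds for $\cO(X)$. For $i\le-e\le-1$ we obtain
\[
\pi_{i-1}\Theta(\Perf_xX)\cong\pi_i\Theta(\mathcal T)\cong\pi_{i-1}\Theta(\Perf_J\Lambda)=0,
\]
using Proposition \ref{Thetabound}. By (D1) there is a fibre sequence
\[
\Theta(\Perf_xX)\to\Theta(\Perf_EY)\oplus\Theta(\Perf\C)\to\Theta(\Perf E).
\]
Consequently
\begin{equation}\label{surj}
\pi_{-s}\Theta_j(\Perf_EY)\to\pi_{-s}\Theta_j(\Perf E)\quad\text{is surjective whenever } j-s\le-e.
\end{equation}

Again by (D1), $\Theta_j(\Perf E)$ is the \v Cech complex $HH_j(E^{(\bullet)})$. So by (H1), the $(a,b)$-component of $\gr^WH^n(E)$ is a direct summand of $\pi_{-s}\Theta_j(\Perf E)$, where $j=a-b$ and $s=n-a-b$. Note that $j-s=2a-n$. Assume that $n-2a\ge e$, so that \eqref{surj} applies.

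If $s>0$, then this component is zero by Lemma \ref{regular}(1). Let $s=0$. A morphism from a connected smooth variety to $E$ factors through a component of $E$. By Lemma \ref{regular}(2), the $(a,b)$-component therefore lies in the image of
\[
\iota^*\iota_*\colon HH_j(E^{(0)})\to HH_j(E^{(0)}),
\]
where $\iota$ is the map from $E^{(0)}$ to a smooth projective compactification of $Y$. On Hodge cohomology, $\iota^*$ is restriction, and $\iota_*$ is the Gysin map precomposed with multiplication by a Todd class \cite{Ram}. Hence the $(a,b)$-component lies in the image of $H^n_E(Y)$.

By (H2), we have shown that
\begin{equation}\label{lower}
\gr_F^aH^n(L,\C)=0\qquad\text{for } n\le d-1 \text{ and } n-2a\ge e.
\end{equation}
Now let $n\ge d$, and suppose that the type $(a,b)$ occurs in $H^n(L)$ with $n-2a\ge e$. By (H3) and complex conjugation, the type $(a',b')=(d-b,d-a)$ occurs in $H^{n'}(L)$, where $n'=2d-1-n$. By (H2) we have $a'+b'\le n'$. Therefore
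\[
n'-2a'\ \ge\ 2b'-n'\ =\ n-2a+1\ >\ e,
\]
which contradicts \eqref{lower}. This proves (b).

(c) This follows from (a), (b) and (H4), using the long exact sequence for the restriction of $\Omega^p_Y(\log E)$ to $E$.
\end{proof}

\subsection{Consequences}

\begin{Corollary}\label{rational}
If $H^{d-1}(Y,\cO_Y)\ne0$, then $\kappa(R)=d$. In particular, this holds if $R$ is Cohen--Macaulay and not rational.
\end{Corollary}
\begin{proof}
Apply Theorem \ref{main}(c) with $p=0$ and $q=e=d-1$. If $R$ is Cohen--Macaulay, then $H^q(Y,\cO_Y)=0$ for $0<q<d-1$, so only $H^{d-1}$ can obstruct rationality.
\end{proof}

\begin{Corollary}\label{cones}
Let $R$ be the completed section ring of an ample line bundle on a smooth projective variety $Z$. If $H^{p,q}(Z)\ne0$ for some $q>p$, then $\kappa(R)\ge q-p+1$.
\end{Corollary}
\begin{proof}
By the Lefschetz decomposition we may assume that $H^{p,q}(Z)$ contains a nonzero primitive class, without changing $q-p$. The link is a circle bundle over $Z$, and primitive cohomology embeds in $H^*(L)$. Now apply Theorem \ref{main}(b) with $e=q-p$.
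\end{proof}

Suppose that $R$ is a complete intersection and that $0\le m\le(d-2)/2$. We use the following three results.
\begin{itemize}
\item $R$ is $m$-rational if and only if $H^q(Y,\Omega_Y^p(\log E))=0$ for all $p\le m$ and $q\ge1$ \cite{FL1}.
\item These groups always vanish for $1\le q\le d-2-p$, by \cite{St2} and the $(d-2)$-connectedness of $L$.
\item A hypersurface is $m$-rational if and only if its minimal exponent satisfies $\tilde\alpha>m+1$ \cite{FL2,MP}.
\end{itemize}
For a weighted homogeneous polynomial of degree one, $\tilde\alpha$ is the sum of the weights of the variables.

\begin{Corollary}\label{lci}
Put $e=\max\{\kappa(R),1\}$. If $R$ is a complete intersection and $d-e\ge2m+1$ with $m\geq 0$, then $R$ is $m$-rational. If $R$ is a hypersurface, then $e\ge d+2-2\lceil\tilde\alpha\rceil$.
\end{Corollary}
\begin{proof}
We have $2m\le d-2$. For $p\le m$ and $q\ge d-1-p$ we get $q-p\ge d-1-2m\ge e$. So Theorem \ref{main}(c) supplies the remaining vanishing needed for the first claim.

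The second claim is trivial if $e=d$. Otherwise take $m=\lceil(d-e)/2\rceil-1$. Then $\tilde\alpha>m+1$, and so $\lceil\tilde\alpha\rceil\ge m+2\ge(d-e)/2+1$.
\end{proof}

\section{Equivalences attaining the bound}\label{constructions}

We give two constructions, one for equations which are linear in some of the variables and one for equations which are quadratic in them. In both we use that a quasi-projective variety with exactly one singular point has the same singularity category as its complete local ring at that point \cite{O3}. All functors below are composites of derived pullbacks, pushforwards and tensor products, so they are induced by dg functors.

\subsection{Complete intersections of codimension two}
We recall a theorem of Orlov \cite[Theorem 2.1]{O2}. Let $\sigma$ be a regular section of a vector bundle $\mathcal E$ on a smooth quasi-projective variety. Then the zero scheme of $\sigma$ has the same singularity category as the divisor defined by $\sigma$ in the bundle of lines in $\mathcal E^\vee$.

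Let $\varphi$ be a $2\times(r+1)$ matrix over $\C[x_1,\dots,x_N]$, and put
\[
\mathcal X=\{(x,y)\in\A^N\times\PP^r\mid\varphi(x)y=0\},\qquad
W=\{(x,t)\in\A^N\times\PP^1\mid t\varphi(x)=0\}.
\]

\begin{Proposition}\label{linear}
Suppose that $\mathcal X$ has codimension $2$ and that $W$ has codimension $r+1$. Put $\Lambda=\End_W(\cO\oplus\cO(1))^{\mathrm{op}}$. Then $\Lambda$ is a Noether algebra with $\dim\Lambda\le N-r$, and $D_{sg}(\mathcal X)\cong D_{sg}(\Lambda)$.
\end{Proposition}
\begin{proof}
Applied to either $\mathcal X$ or $W$, Orlov's theorem produces the divisor $\{t\varphi(x)y=0\}$ in $\A^N\times\PP^1\times\PP^r$. Hence $D_{sg}(\mathcal X)\cong D_{sg}(W)$.

The bundle $\cO\oplus\cO(1)$ generates the derived category of $\A^N\times\PP^1$, so its restriction generates that of the closed subscheme $W$. On $\A^N\times\PP^1$ the functor $H^1$ is right exact on coherent sheaves, and higher cohomology vanishes. It follows that $H^{>0}(W,\cO(j))=0$ for $j\ge-1$.

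Thus $\cO\oplus\cO(1)$ is a tilting bundle on $W$. It induces an equivalence $D^b(W)\cong D^b(\Lambda)$ which preserves perfect complexes \cite[Theorem 7.6]{HV}. Finally, $\Lambda$ is finite over $\C[x]$ and is supported on the image of $W$, and $\dim W=N-r$.
\end{proof}

\begin{Theorem}\label{twoquadrics}
Let $Z=\{q_1=q_2=0\}\subset\PP^{n-1}$ be a smooth complete intersection of two quadrics, with $n\ge4$. Let $R$ be the complete local ring of its affine cone at the vertex. Then $\kappa(R)=2$ if $n$ is even, and $\kappa(R)\le1$ if $n$ is odd.
\end{Theorem}
\begin{proof}
Put $r=\lfloor(n-1)/2\rfloor$ and $N=n-r$. The variety $Z$ contains a linear space $\PP^{r-1}$ \cite{Reid}. Choose coordinates $x_1,\dots,x_N,y_1,\dots,y_r$ in which this space is $\{x=0\}$. Then
\[
q_a=g_a(x)+\sum_{j=1}^r\ell_{aj}(x)\,y_j\qquad(a=1,2),
\]
with $g_a$ quadratic and $\ell_{aj}$ linear. Let $\varphi$ be the matrix with rows $(g_a,\ell_{a1},\dots,\ell_{ar})$. Smoothness of $Z$ along $\PP^{r-1}$ says that
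\begin{equation}\label{smooth}
\sum_{a,j}t_ay_j\ell_{aj}\ne0\qquad\text{for all } 0\ne t\in\C^2 \text{ and } 0\ne y\in\C^r .
\end{equation}
The chart $y_0\ne0$ of $\mathcal X$ is the affine cone over $Z$. At a point with $y_0=0$, condition \eqref{smooth} shows that the two equations of $\mathcal X$ have independent differentials. So $\mathcal X$ has codimension two, and its only singular point is the vertex.

By \eqref{smooth} again, the $r$ equations $\sum_at_a\ell_{aj}(x)=0$ define a vector subbundle $B\subset\A^N\times\PP^1$ of rank $n-2r$. The scheme $W$ is cut out in $B$ by $t_1g_1+t_2g_2$. For general $t$ the form $t_1q_1+t_2q_2$ is nondegenerate. The fibre $B_t$ is $U^\perp/U$ for its isotropic subspace $U=\{x=0\}$, so $t_1g_1+t_2g_2$ is nondegenerate on $B_t$. Hence $W$ is a divisor in $B$ and has the required codimension. Proposition \ref{linear} now gives $\kappa(R)\le n-2r$, which equals $2$ for even $n$ and $1$ for odd $n$.

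If $n$ is even, then $h^{r-1,r}(Z)=r>0$ \cite{Reid}. So $\kappa(R)\ge2$ by Corollary \ref{cones}.
\end{proof}

\begin{Remark}
For even $n$, the general fibre of $W\to\PP^1$ is a pair of lines. These lines are parametrised by the hyperelliptic curve attached to the pencil of quadrics. Thus the Kn\"orrer dimension stays equal to two as $n$ grows, while the genus of this curve increases.
\end{Remark}

\subsection{Hypersurfaces which are quadratic in some variables}
Let $f\in\C[x_1,\dots,x_c,y_1,\dots,y_m]$ be a nonzero polynomial of degree at most two in $y$. Its homogenisation $q=y_0^2f(x,y/y_0)$ is a quadratic form over $\C[x]$.

\begin{Proposition}\label{clifford}
Suppose that $\{f=0\}$ is singular only at the origin, and let $R$ be its complete local ring there. Suppose also that $\{q=0\}\subset\A^c\times\PP^m$ is smooth along $y_0=0$. Then $R$ is singular equivalent to the even Clifford algebra $\Lambda$ of the form $q+uv$ over $\C[x]$. In particular, $\kappa(R)\le c$.
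\end{Proposition}
\begin{proof}
The hypersurface $\mathcal Q=\{q+uv=0\}\subset\A^c\times\PP^{m+2}$ has one singular point, with local equation $f+uv$. By Kn\"orrer's periodicity, $D_{sg}(R)\cong D_{sg}(\mathcal Q)$. The term $uv$ makes $\mathcal Q\to\A^c$ a flat quadric fibration. So \cite[Theorem 4.2]{Kuz} gives a semiorthogonal decomposition
\[
D^b(\mathcal Q)=\langle D^b(\Lambda),\mathcal P\rangle,
\]
in which $\mathcal P$ is generated by line bundles.

An object $A\in D^b(\mathcal Q)$ is perfect if and only if, for each $A'\in D^b(\mathcal Q)$, the groups $\Hom(A,A'[i])$ vanish for $i\gg0$ \cite[Proposition 1.11]{O2}. Since $\mathcal Q$ is Gorenstein, this vanishing is automatic for $A'\in\mathcal P$. The same criterion for perfection holds in $D^b(\Lambda)$: testing against simple modules shows that a complex is perfect at every maximal ideal of $\C[x]$, and hence perfect.

Therefore $\Perf(\mathcal Q)=\langle\Perf(\Lambda),\mathcal P\rangle$. Passing to quotients gives $D_{sg}(\mathcal Q)\cong D_{sg}(\Lambda)$.
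\end{proof}

\begin{Theorem}\label{hypersurfaces}\
\begin{enumerate}
\item Let $R$ be the complete local ring at the vertex of the cone over a smooth cubic fourfold containing a plane. Then $\kappa(R)=3$.
\item Let $c\ge m\ge3$ with $m$ odd, and let $N\ge2c$. Let $R$ be the singularity defined by $f=\sum_{i=1}^mx_iy_i^2+\sum_{i=1}^cx_i^N$. Then $\kappa(R)=c$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) Let the plane be $\{x_1=x_2=x_3=0\}$. The cubic then has degree at most two in the remaining variables $y_1,y_2,y_3$, and its part of degree two in $y$ is $\sum x_iq_i(y)$. Since the fourfold is smooth along the plane, the quadrics $q_i$ have no common zero in $\PP^2$. Along $y_0=0$ we have $\partial q/\partial x_i=q_i(y)$. So Proposition \ref{clifford} gives $\kappa(R)\le3$. Here $d=5$ and $\tilde\alpha=2$, and Corollary \ref{lci} gives $\kappa(R)\ge3$.

(2) The polynomial $f$ is weighted homogeneous with an isolated critical point. Along $y_0=0$ we have $\partial q/\partial x_i=y_i^2$ for $i\le m$. So Proposition \ref{clifford} gives $\kappa(R)\le c$. The variables $x_i$ have weight $1/N$ and the variables $y_i$ have weight $(N-1)/2N$. Hence
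\[
\tilde\alpha=\frac m2+\frac{2c-m}{2N},\qquad\lceil\tilde\alpha\rceil=\frac{m+1}2 .
\]
Since $d=c+m-1$, Corollary \ref{lci} gives $\kappa(R)\ge c$.
\end{proof}

\begin{Remark}
The hypersurfaces in Theorem \ref{hypersurfaces} have multiplicity three. By Kalck's classification \cite{Ka2}, they are not singular equivalent to any commutative complete local $\C$-algebra of smaller dimension with residue field $\C$. So noncommutative algebras are needed to attain the bound.
\end{Remark}

\end{document}
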